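\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Reg}{\mathfrak R_T}
\newcommand{\tx}{\widetilde x}
\newcommand{\tX}{\widetilde X}

\title{A Short Proof of Optimal Regret in\\ Fairness-Aware Contextual Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Individual fairness asks a decision rule to vary slowly with the features of the person it is applied to. \citet{xue} show that a lazy greedy algorithm for two-armed linear contextual bandits can meet a Lipschitz constraint of this kind in every round. Up to logarithms, its regret is of order $\sqrt T$ in dimension $d\le3$ and $T^{(d-2)/(d-1)}$ in dimension $d\ge4$.

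We give a short proof of this theorem, for the same algorithm, under weaker assumptions and with fewer logarithmic factors. We encode a decision boundary and the policy values on it as a single Lipschitz map on a fixed cube, so that the true and estimated boundaries never have to be compared. The only probabilistic tool is the scalar Azuma--Hoeffding inequality. The same estimate gives the regret bound for their upper confidence bound (UCB) algorithm, and one construction gives their minimax lower bound in all dimensions. For $d\ge4$, the greedy bound and the lower bound now agree up to a constant.
\end{abstract}

\section{Introduction}

In a contextual bandit, a learner sees the features of an individual, chooses an action, and observes the reward of that action alone. The reward-maximising rule jumps from one action to another at a decision boundary, and so can treat two almost identical people very differently. \citet{dwork} exclude such jumps by requiring the action probabilities to be Lipschitz in the features.

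\citet{xue} determine the cost of learning under this requirement, for two arms with linear rewards. An optimal fair policy can be rebuilt from its values on the decision boundary, which has dimension $d-1$. Their main theorem (their Theorem~4) turns this fact into a regret bound for a greedy algorithm.

The boundary is unknown, and much of their proof deals with its movement. They work in coordinate charts, prove that the boundary is stable in Hausdorff distance, transfer policies between boundaries, and bound the probability of the region in between. These estimates feed a bracketing maximal inequality. Parameter estimation rests on a seven-step construction of a region where the policy randomises, together with two matrix concentration inequalities. With the separate treatment of $d=1$, the argument comprises more than twenty statements. We know of no other proof.

In this paper, we prove the theorem from four short lemmas and one proposition. The complete argument is in Appendices~\ref{app:structure} and~\ref{app:greedy}, and it assumes no result of \citet{xue}.

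\subsection{Related literature}

The model, the algorithms and the rates are due to \citet{xue}, who also survey fairness in bandits. So are the canonical policies, built from the envelopes of \citet{mcshane}, their computation by linear programming, and the observation that they explore on their own. Lemma~\ref{lem:canonical}(i) and (ii) restate the pointwise part of their Theorem~3. We keep their induction over time for the estimation error; related analyses of greedy bandits appear in \citet{bastani}.

The closest precedent for our complexity bound comes from optimal transport. \citet{hsm} observe that the $c$-transform, of which a McShane envelope is an instance, does not increase uniform covering numbers. They apply this to measures supported on a fixed low-dimensional set. In our problem the set varies with the data, so we count its parametrisation together with the function on it. Counting sets through parametrisations of their boundaries goes back to \citet{dudley74}. The count of Lipschitz maps is that of \citet{kt}, and chaining is classical \citep{dudley67}; we include both arguments.

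Our UCB analysis is the optimism argument of \citet{aps}, as adapted by \citet{xue}. Our lower bound uses Assouad's method \citep[see][]{yu} and the form of density perturbation that \citet{xue} introduce for $d\ge3$.

\subsection{List of contributions}

\begin{itemize}
\item We bound the complexity of canonical policies over all boundaries at once, with no condition on the boundary or on the context law (Lemma~\ref{lem:net} and Proposition~\ref{prop:uniform}).
\item We deduce the main theorem of \citet{xue} by one argument for all $d\ge1$ (Theorem~\ref{thm:greedy}). No upper bound on the density is needed, and logarithmically many exploration rounds suffice.
\item We recover its two companions, the UCB bound (Theorem~\ref{thm:ucb}) and the minimax lower bound (Theorem~\ref{thm:lower}). Neither is used in the proof of Theorem~\ref{thm:greedy}.
\end{itemize}

Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:structure} treats canonical policies. Sections~\ref{sec:learning} and~\ref{sec:lower} give the upper and lower bounds. Proofs are in the Appendices.

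\medskip\noindent\textbf{Notation.}
Let $\cX=[0,1]^d$ and $\tx=(1,x^\top)^\top$. For $\theta\in\R^{d+1}$ put $\Delta_\theta(x)=\tx^\top\theta$. For $x,y\in\cX$ and every $\nu\in[1,\infty]$,
\begin{equation}\label{eq:affine}
|\Delta_\theta(x)|\le\|\theta\|_1,\qquad |\Delta_\theta(x)-\Delta_\theta(y)|\le\|\theta\|_1\|x-y\|_\nu .
\end{equation}
We write $\wedge$ and $\vee$ for minimum and maximum, $\|v\|_V^2=v^\top Vv$, and $\lfloor v\rfloor$ for the coordinatewise floor. Given a horizon $T$ and a level $\eta\in(0,1/2)$, let
\[
\ell=\log(T/\eta),\qquad
r_n=\begin{cases}n^{-1/2},&d\le2,\\ n^{-1/2}\log(en),&d=3,\\ n^{-1/(d-1)},&d\ge4.\end{cases}
\]
Positive constants $c,C$ may change from one occurrence to the next. They depend only on $d$ and the parameters $L,\lambda,c_g,\sigma,C_\beta,\kappa$ introduced below.

\section{Problem formulation}\label{sec:problem}

\subsection{Setup and Lipschitz fairness}

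Fix $L>0$ and $\nu\in[1,\infty]$. A policy $p:\cX\to[0,1]$ is \emph{fair} if $|p(x)-p(y)|\le L\|x-y\|_\nu$ for all $x,y$. Let $\cP$ be the set of fair policies.

The contexts $X_1,\dots,X_T$ are i.i.d.\ with law $P$ on $\cX$. We write $Pf=\int f\,\mathrm dP$ and $P_nf=n^{-1}\sum_{t\le n}f(X_t)$. In round $t$ the learner uses the history $\cG_{t-1}$ to choose a policy $\widehat p_t$. It then sees $X_t$, plays $A_t=1$ with probability $\widehat p_t(X_t)$ and $A_t=2$ otherwise, and receives $Y_t=\tX_t^\top\beta^*_{A_t}+\xi_{t,A_t}$. With $\theta^*=\beta_1^*-\beta_2^*$ and $\Delta^*=\Delta_{\theta^*}$, the reward and the regret are
\[
R(p)=P(\Delta_{\beta_2^*}+\Delta^*p),\qquad \Reg=\sum_{t=1}^T\Big\{\sup_{p\in\cP}R(p)-R(\widehat p_t)\Big\}.
\]

\subsection{Assumptions}

\begin{assumption}[Contexts]\label{a:context}
The law $P$ has a density that is at least $c_g>0$ on $\cX$.
\end{assumption}

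\begin{assumption}[Noise]\label{a:noise}
The $\xi_{t,k}$ are independent of each other, of the contexts and of the learner's randomisation. For some $\sigma>0$ and all $s\in\R$, $\E e^{s\xi_{t,k}}\le e^{s^2\sigma^2/2}$.
\end{assumption}

\begin{assumption}[Bounded parameters]\label{a:beta}
For $k=1,2$, $\|\beta_k^*\|_2\le C_\beta$.
\end{assumption}

\begin{assumption}[Sign change]\label{a:sign}
For some $\kappa>0$, $\max_{\cX}\Delta^*\ge\kappa$ and $\min_{\cX}\Delta^*\le-\kappa$. If $d=1$, then $\Delta^*$ is increasing.
\end{assumption}

These follow from Assumptions 1--4 of \citet{xue}. The first three are theirs, without the upper bound on the density. Their fourth provides an axis-parallel segment across $\cX$ on which $\Delta^*=\gamma_j(x_j-z)$, with $\gamma_j\ge c_0>0$ and $z\in[\rho_0,1-\rho_0]$. Its two endpoints give Assumption~\ref{a:sign} with $\kappa=c_0\rho_0$.

\section{Structural properties of canonical policies}\label{sec:structure}

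This section uses none of Assumptions \ref{a:context}--\ref{a:sign}, and its constants depend only on $d$ and $L$. The proofs are in Appendix~\ref{app:structure}.

\subsection{Canonical policies}

For $\theta\in\R^{d+1}$ and $p\in\cP$, let $\cH_\theta=\{x\in\cX:\Delta_\theta(x)=0\}$ and
\begin{equation}\label{eq:envelopes}
U(x)=1\wedge\inf_{h\in\cH_\theta}\{p(h)+L\|x-h\|_\nu\},\qquad
M(x)=0\vee\sup_{h\in\cH_\theta}\{p(h)-L\|x-h\|_\nu\}.
\end{equation}
If $\cH_\theta$ is empty, these read $U=1$ and $M=0$. The \emph{canonical policy} $p^\theta$ equals $U$ where $\Delta_\theta\ge0$ and $M$ elsewhere.

\begin{lemma}[Canonical policies]\label{lem:canonical}
For all $\theta\in\R^{d+1}$ and $p\in\cP$:
\begin{itemize}
\item[(i)] $p^\theta$ is fair;
\item[(ii)] $\Delta_\theta p^\theta=(\Delta_\theta U)\vee(\Delta_\theta M)\ge\Delta_\theta p$;
\item[(iii)] if $\theta\ne0$, then $p^\theta\ge(1\wedge L)\Delta_\theta/\|\theta\|_1$ and $1-p^\theta\ge-(1\wedge L)\Delta_\theta/\|\theta\|_1$.
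\end{itemize}
\end{lemma}

A \emph{$(\theta,n)$-fit} is a policy of the form $p^\theta$ that maximises $\pi\mapsto P_n(\Delta_\theta\pi)$ over $\cP$. Algorithm~2 of \citet{xue} computes one. It maximises $\sum_{i\le n}\Delta_\theta(X_i)z_i$ over $z\in[0,1]^n$, subject to $|z_i-z_j|\le L\|X_i-X_j\|_\nu$. It then forms $p(x)=1\wedge\min_i\{z_i+L\|x-X_i\|_\nu\}$ and returns $p^\theta$. This $p$ is fair with $p(X_i)=z_i$, and the sample values of every fair policy are feasible. Hence $p$ is a maximiser, and so is $p^\theta$ by Lemma~\ref{lem:canonical}.

\subsection{Complexity over all boundaries}

Let $m=(d-1)\vee1$ and $\cF=\{\Delta_\theta p^\theta:\|\theta\|_1\le1,\ p\in\cP\}$.

\begin{lemma}[Covering]\label{lem:net}
For each integer $K\ge1$ there is a set $\cF_K\subseteq\cF$ of size at most $\exp(CK^m)$ such that every $f\in\cF$ is within $C/K$ of a member of $\cF_K$ in the sup-norm.
\end{lemma}

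In $\cF$, each policy is multiplied by the gap for which it is canonical. By Lemma~\ref{lem:canonical}(ii), the product is a Lipschitz function of $(\theta,U,M)$, so we never need to ask on which side of a boundary a point lies. Chaining turns Lemma~\ref{lem:net} into the following bound.

\begin{proposition}[Uniform deviation]\label{prop:uniform}
Let $\varepsilon_n=C(r_n+\sqrt{\ell/n})$ with $C$ large enough. For any law $P$ on $\cX$, with probability at least $1-\eta/2$,
\begin{equation}\label{eq:uniform}
|(P_n-P)(\Delta_\theta p^\theta)|\le\|\theta\|_1\varepsilon_n\qquad\text{for all }n\le T,\ \theta\in\R^{d+1},\ p\in\cP.
\end{equation}
On this event, every $(\theta,n)$-fit $\widehat p$ with $n\le T$ satisfies
\begin{equation}\label{eq:fit}
P\{\Delta_\theta(p-\widehat p)\}\le2\|\theta\|_1\varepsilon_n\qquad\text{for all }p\in\cP.
\end{equation}
\end{proposition}

\section{Fair learning with incomplete information}\label{sec:learning}

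\subsection{The lazy greedy algorithm}

Fix $\lambda>0$ and an integer $T_o\ge1$. The ridge estimates after $n$ rounds are given by
\[
V_{n,k}=\lambda I+\sum_{t\le n}\one\{A_t=k\}\tX_t\tX_t^\top,\qquad
\widehat\beta_{n,k}=V_{n,k}^{-1}\sum_{t\le n}\one\{A_t=k\}\tX_tY_t,\qquad
\widehat\theta_n=\widehat\beta_{n,1}-\widehat\beta_{n,2}.
\]
The greedy algorithm \citep[Algorithms 1 and 5]{xue} plays the constant policy $1/2$ for $2T_o$ rounds. In each round $s=2^i(2T_o+1)$, $i\ge0$, it computes a $(\widehat\theta_{s-1},s-1)$-fit, which it plays in rounds $s,\dots,2s-1$.

For $d=1$ the algorithm has a \emph{fallback}: it plays $1/2$ unless the estimated gap $\Delta_\theta$ is increasing with a zero $x_\theta\in[0,1]$. When there is such a zero, it maximises the empirical objective over the functions $q+L(x-x_\theta)$, $q\in[0,1]$, clipped to $[0,1]$. These are exactly the policies $p^\theta$, so by Lemma~\ref{lem:canonical} the output is again a fit.

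\subsection{Fairness and regret control}

\begin{theorem}[Greedy algorithm]\label{thm:greedy}
Under Assumptions \ref{a:context}--\ref{a:sign}, there are constants $C_*,C$ such that the following hold for all $T\ge1$ and $\eta\in(0,1/2)$.
\begin{enumerate}
\item \textbf{(Fairness.)} Every policy played is fair.
\item \textbf{(Regret.)} If $T_o\ge C_*\log(T/\eta)$, then with probability at least $1-\eta$,
\[
\Reg\le CT_o+C\sqrt{T\log(T/\eta)}+C\begin{cases}\sqrt T,&d\le2,\\ \sqrt T\log(eT),&d=3,\\ T^{(d-2)/(d-1)},&d\ge4.\end{cases}
\]
\end{enumerate}
\end{theorem}

This contains Theorem~4 of \citet{xue}. They take $T_o=C_1\lceil\sqrt{T\ell}\rceil$ and assume $T\ge C_4\ell$. The choice $C_4=(C_*/C_1)^2$ gives $T_o\ge C_*\ell$, and our first term is then absorbed by the second. Their last term is $\sqrt T\Lambda$, $\sqrt T\Lambda^{3/2}$ or $T^{(d-2)/(d-1)}\Lambda$ in the three cases, with $\Lambda=\log(eT^2/\eta)$. In each case it exceeds ours.

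\medskip\noindent\textbf{Sketch of the proof.}
The full proof is in Appendix~\ref{app:greedy}. By \eqref{eq:fit}, a fit is nearly optimal for the estimated model. Passing to the true model costs at most $\|\widehat\theta_n-\theta^*\|_1$, because the objective is linear in $\theta$ and the set $\cP$ does not depend on $\theta$. To bound this error, it is enough that each arm is played with probability bounded below on \emph{some} cube. Lemma~\ref{lem:canonical}(iii) supplies such a cube on that arm's own side of the boundary. A region where both arms are played is not needed.

\subsection{Extension to general contexts}

The UCB algorithm \citep[Algorithms 3, 4 and 6]{xue} has the same exploration phase and makes its first update in round $2T_o+1$. After an update in round $s$, it updates again in the first round $t$ with $t\ge2s$ or with $\det V_{t-1,k}\ge2\det V_{s-1,k}$ for some $k$. An update based on $n$ rounds forms the polytopes
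\[
\mathcal C_{n,k}=\big\{v:\|V_{n,k}^{1/2}(v-\widehat\beta_{n,k})\|_1\le\sqrt{d+1}\,\alpha\big\},
\]
where $\alpha=\sigma\{2\log(16/\eta)+(d+1)\log(1+T/\lambda)\}^{1/2}+C_\beta\sqrt\lambda$. It selects a vertex $b=(b_1,b_2)$ of $\mathcal C_{n,1}\times\mathcal C_{n,2}$ that maximises
\[
F_n(b)=\max_{p\in\cP}P_n(\Delta_{b_2}+\Delta_{b_1-b_2}p),
\]
and plays a $(b_1-b_2,n)$-fit. For $d=1$, their version adds the fallback described above.

\begin{theorem}[UCB algorithm]\label{thm:ucb}
Let $P$ be any law on $\cX$, and let Assumptions \ref{a:noise} and \ref{a:beta} hold. The UCB algorithm without the fallback plays only fair policies, and with probability at least $1-\eta$,
\[
\Reg\le C\big(T_o+\ell\sqrt T+\sqrt\ell\,Tr_T\big).
\]
For $d=1$ the same holds with the fallback, provided that Assumption~\ref{a:sign} holds, $P(\tx\tx^\top)\succeq\kappa_XI$ for some $\kappa_X>0$, and $T_o\ge C_*\alpha^2/\kappa_X$ for a large enough constant $C_*$.
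\end{theorem}

The proof is in Appendix~\ref{app:ucb}. Taking $T_o=\lceil\sqrt T\rceil$ gives Theorem~6 of \citet{xue}, whose hypotheses imply the three extra conditions. For $d\ge2$ none of the three is required.

\section{Optimality and minimax lower bound}\label{sec:lower}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\nu=1$ and $L\in(0,1)$. Let the mean rewards be $x_1-1/2$ and $0$, with standard Gaussian noise. For every $T\ge1$ and every learner that plays only fair policies, there is a context density with values in $[15/16,17/16]$ under which
\[
\E\,\Reg\ge c_{d,L}\begin{cases}\sqrt T,&d\le3,\\ T^{(d-2)/(d-1)},&d\ge4.\end{cases}
\]
Here $c_{d,L}>0$ depends only on $d$ and $L$.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The hard instances of \citet{xue} have the same rewards and noise, and density bounds at least as wide, so this gives their Theorem~7. For $d\ge4$, Theorem~\ref{thm:greedy} with $\eta=1/(3T)$ and $T_o=\lceil C_*\ell\rceil$ yields $\E\,\Reg\le CT^{(d-2)/(d-1)}$. The two bounds then match with no logarithmic factor.

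\section{Conclusions}

Both regret upper bounds of \citet{xue} follow from one uniform estimate, valid for every boundary and every context law. For the greedy algorithm, the assumptions on the density and the boundary serve only to keep both arms sampled. Our bounds leave a logarithmic gap for $d\le3$. Like the original, our lower bound covers only $\nu=1$ and $L<1$.

\appendix
\section*{Appendices}

We use the Azuma--Hoeffding inequality \citep{hoeffding,azuma} in the following form. Let $(D_t)$ be real and adapted, with $\E(e^{sD_t}\mid\cG_{t-1})\le e^{s^2v^2/2}$ for all $s\in\R$. Then for $y>0$,
\begin{equation}\label{eq:azuma}
\mathbb P\Big(\Big|\sum_{t\le n}D_t\Big|>v\sqrt{2ny}\Big)\le2e^{-y}.
\end{equation}
The hypothesis holds if $D_t$ is a variable in $[-v,v]$ minus its conditional mean.

\section{Proofs of results in Section \ref{sec:structure}}\label{app:structure}

\subsection{Proof of Lemma \ref{lem:canonical}}

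Since $p$ is fair, $0\le M\le p\le U\le1$, and taking $h=x$ shows that $M=p=U$ on $\cH_\theta$. This gives (ii).

Both envelopes are $L$-Lipschitz, being an infimum and a supremum of $L$-Lipschitz functions. So $p^\theta$ is $L$-Lipschitz on each of $\{\Delta_\theta\ge0\}$ and $\{\Delta_\theta\le0\}$. A segment from one set to the other meets $\cH_\theta$, and splitting it there gives (i).

For (iii), let $\rho$ be the $\ell_\nu$-distance from $x$ to $\cH_\theta$, infinite if $\cH_\theta$ is empty. Both $U(x)$ and $1-M(x)$ are at least $1\wedge L\rho\ge(1\wedge L)(1\wedge\rho)$, and \eqref{eq:affine} gives $|\Delta_\theta(x)|\le\|\theta\|_1(1\wedge\rho)$. This proves each inequality where its right side is positive. Elsewhere it is trivial. \qed

\subsection{Proof of Lemma \ref{lem:net}}

Fix one representation $(\theta,p)$ of each $f\in\cF$. We assign codes so that functions with the same code are within $C/K$ of each other, and we let $\cF_K$ contain one function per code. If $\theta=0$ or $\cH_\theta$ is empty, then $f=\Delta_\theta\vee0$, and the code $\lfloor K\theta\rfloor$ suffices. It takes at most $(2K+1)^{d+1}$ values. Now consider the remaining functions.

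\medskip\noindent\textbf{Step 1: one map for the boundary and the policy.}
The set $\cH_\theta$ is a nonempty compact convex subset of a hyperplane, with Euclidean diameter at most $\sqrt d$. It therefore lies in a $(d-1)$-dimensional cube of side $2\sqrt d$. Map $[0,1]^m$ affinely onto this cube, and then apply the Euclidean nearest-point projection onto $\cH_\theta$, which is $1$-Lipschitz. This gives a $C$-Lipschitz surjection $\phi:[0,1]^m\to\cH_\theta$, constant when $d=1$. The map
\[
\Phi=(\phi,\,p\circ\phi):[0,1]^m\to[0,1]^{d+1}
\]
is also $C$-Lipschitz.

Substitute $h=\phi(u)$ in \eqref{eq:envelopes}, so that the infimum and supremum run over the fixed cube $[0,1]^m$. If every coordinate of $\Phi$ changes by at most $\delta$, then $U$ and $M$ change by at most $(1+Ld)\delta$. Since $|\Delta_\theta|$, $U$ and $M$ are at most $1$, Lemma~\ref{lem:canonical}(ii) shows that any two of our functions satisfy
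\begin{equation}\label{eq:stable}
\|f-f'\|_\infty\le\|\theta-\theta'\|_1+(1+Ld)\|\Phi-\Phi'\|_\infty .
\end{equation}

\noindent\textbf{Step 2: rounding.}
Code $f$ by $\lfloor K\theta\rfloor$ and the labels $\lfloor K\Phi(u)\rfloor$ at the $K^m$ grid points $u\in\{1/K,\dots,1\}^m$. Equal codes give $\|\theta-\theta'\|_1\le C/K$ and $\|\Phi-\Phi'\|_\infty\le C/K$. Hence $\|f-f'\|_\infty\le C/K$ by \eqref{eq:stable}.

Read the labels in lexicographic order. Every grid point after the first has an earlier neighbour at distance $1/K$. Their labels differ by at most $C$ in each coordinate, so each new label has at most $C$ possible values. There are thus at most $(2K+1)^{2d+2}C^{K^m}\le\exp(CK^m)$ codes. \qed

\subsection{Proof of Proposition \ref{prop:uniform}}

Positive scaling of $\theta$ does not change $p^\theta$, so for \eqref{eq:uniform} it suffices to bound $|(P_n-P)f|$ over $\cF$. Fix $n\le T$ and choose $J$ with $2^{J-1}\le n^{1/m}<2^J$. For $f\in\cF$, let $f_0=0$ and let $f_j$ be a nearest member of $\cF_{2^j}$ for $j\ge1$.

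As $f$ varies, $f_j-f_{j-1}$ ranges over at most $\exp(C2^{jm})$ functions, each of sup-norm at most $C2^{-j}$. Apply \eqref{eq:azuma} to each with $y=(C+1)2^{jm}+2\ell$. The total failure probability is at most $\sum_{j\ge1}2e^{-2^j-2\ell}\le e^{-2\ell}\le\eta/(2T)$. Outside this event, the identity $f=(f-f_J)+\sum_{j=1}^J(f_j-f_{j-1})$ gives
\[
\sup_{f\in\cF}|(P_n-P)f|\le C2^{-J}+C\sum_{j=1}^J2^{-j}\sqrt{\frac{2^{jm}+\ell}n}
\le Cn^{-1/m}+\frac C{\sqrt n}\sum_{j=1}^J2^{j(m/2-1)}+C\sqrt{\frac\ell n}.
\]
The last sum is bounded if $m=1$, equals $J$ if $m=2$, and is at most $Cn^{1/2-1/m}$ if $m\ge3$. So the right side is at most $\varepsilon_n$, and a union bound over $n$ proves \eqref{eq:uniform}.

For \eqref{eq:fit}, use Lemma~\ref{lem:canonical}, then \eqref{eq:uniform} for both $p^\theta$ and $\widehat p$, and then the optimality of $\widehat p$:
\[
P\{\Delta_\theta(p-\widehat p)\}\le P\{\Delta_\theta(p^\theta-\widehat p)\}
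\le P_n\{\Delta_\theta(p^\theta-\widehat p)\}+2\|\theta\|_1\varepsilon_n\le2\|\theta\|_1\varepsilon_n .
\]
This completes the proof. \qed

\section{Proofs of results in Section \ref{sec:learning}}

In both algorithms, every policy played is constant or canonical, so fairness follows from Lemma~\ref{lem:canonical}(i). Each exploration round costs at most $\|\theta^*\|_1\le C$. The policy in a round $t>2T_o$ is computed from the first $n(t)$ rounds, where $n(t)<t\le2n(t)+1$. Hence $\varepsilon_{n(t)}\le C\varepsilon_t$, and
\begin{equation}\label{eq:sum}
\sum_{2T_o<t\le T}\varepsilon_{n(t)}\le C\big(\sqrt{T\ell}+Tr_T\big).
\end{equation}
We may assume that $2T_o<T$.

\subsection{Proof of Theorem \ref{thm:greedy}}\label{app:greedy}

Work on the events of Proposition~\ref{prop:uniform} and of Lemma~\ref{lem:estimation} below. Let $t>2T_o$ and $n=n(t)$, so that $\widehat p_t$ is a $(\widehat\theta_n,n)$-fit. For every $p\in\cP$ we have $|p-\widehat p_t|\le1$, so \eqref{eq:affine} and \eqref{eq:fit} give
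\[
R(p)-R(\widehat p_t)=P\{\Delta^*(p-\widehat p_t)\}\le\|\widehat\theta_n-\theta^*\|_1+2\|\widehat\theta_n\|_1\varepsilon_n\le C\varepsilon_n .
\]
Summing with \eqref{eq:sum} and adding the exploration rounds proves the theorem. \qed

\begin{lemma}[Both arms are sampled]\label{lem:explore}
Under Assumptions \ref{a:context}, \ref{a:beta} and \ref{a:sign}, there is a constant $\mu>0$ with the following property. If $\pi\equiv1/2$, or if $\pi=p^\theta$ with $p\in\cP$ and $\|\theta-\theta^*\|_1\le\kappa/3$, then $P(\pi\,\tx\tx^\top)\succeq\mu I$ and $P\{(1-\pi)\tx\tx^\top\}\succeq\mu I$.
\end{lemma}

\begin{proof}
By Assumption~\ref{a:sign} and \eqref{eq:affine}, $\Delta^*\ge2\kappa/3$ on an axis-parallel cube $B\subseteq\cX$ whose side is a positive constant. On $B$ we have $\Delta_\theta\ge\kappa/3$, so $\pi\ge c$ by Lemma~\ref{lem:canonical}(iii). The same bound holds for $\pi\equiv1/2$. For a unit vector $v$, therefore,
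\[
v^\top P(\pi\,\tx\tx^\top)v\ge c\,c_g\int_B(\tx^\top v)^2\,\mathrm dx .
\]
The integral is positive, and continuous in $v$ and the position of $B$. By compactness it is bounded below by a positive constant. For $1-\pi$, use a cube on which $\Delta^*\le-2\kappa/3$.
\end{proof}

\begin{lemma}[Estimation]\label{lem:estimation}
Let Assumptions \ref{a:context}--\ref{a:sign} hold, and let $T_o\ge C_*\ell$ with $C_*$ large enough. With probability at least $1-\eta/2$, the greedy algorithm never uses the fallback, and
\begin{equation}\label{eq:estimation}
\|\widehat\theta_n-\theta^*\|_1\le C\sqrt{\ell/n}\le\kappa/3\qquad\text{for }2T_o\le n\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_{t,k}=\one\{A_t=k\}\tX_t\tX_t^\top$ and
\[
W_{n,k}=\sum_{t\le n}\{G_{t,k}-\E(G_{t,k}\mid\cG_{t-1})\},\qquad S_{n,k}=\sum_{t\le n}\one\{A_t=k\}\tX_t\xi_{t,k}.
\]
Whatever policies are played, \eqref{eq:azuma} applies to each entry of $W_{n,k}$ with $v=1$. Conditioning on $(X_t,A_t)$ shows that it applies to each entry of $S_{n,k}$ with $v=\sigma$. Take $y=C\ell$ and a union bound. With probability at least $1-\eta/2$, both $\|W_{n,k}\|_{\rm op}$ and $\|S_{n,k}\|_2$ are at most $C\sqrt{n\ell}$ for all $n\le T$ and both $k$.

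On this event we use induction on $n\ge2T_o$. An estimate within $\kappa/3$ of $\theta^*$ cannot trigger the fallback, because for $d=1$ its gap is negative at $0$ and positive at $1$. So if \eqref{eq:estimation} holds at all earlier indices, Lemma~\ref{lem:explore} applies to $\widehat p_1,\dots,\widehat p_n$ and gives $\E(G_{t,k}\mid\cG_{t-1})\succeq\mu I$ for $t\le n$. For large $C_*$ it follows that
\[
V_{n,k}\succeq(\mu n-C\sqrt{n\ell})I\succeq(\mu n/2)I .
\]
Since $\widehat\beta_{n,k}-\beta_k^*=V_{n,k}^{-1}(S_{n,k}-\lambda\beta_k^*)$, we obtain the first inequality in \eqref{eq:estimation}, with $C$ independent of $n$ and $C_*$. The second holds for large $C_*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ucb}}\label{app:ucb}

Put $w_t=\|\tX_t\|_{V_{t-1,A_t}^{-1}}$ and $\Gamma_k=\log\det(V_{T,k}/\lambda)$. Then $w_t\le C$, and the arithmetic--geometric mean inequality gives $\Gamma_k\le(d+1)\log(1+T/\lambda)$. We use two standard facts on ridge regression \citep[Theorem 2 and Lemma 11]{aps}, applied to the covariates $\one\{A_t=k\}\tX_t$. First, under Assumptions \ref{a:noise} and \ref{a:beta}, for each $k$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
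\[
\|\widehat\beta_{n,k}-\beta_k^*\|_{V_{n,k}}\le\sigma\sqrt{2\log(1/\delta)+\Gamma_k}+C_\beta\sqrt\lambda\qquad\text{for all }n\le T.
\]
Second, $\sum_{t\le T}(1\wedge w_t^2)\le2(\Gamma_1+\Gamma_2)$.

Take $\delta=\eta/16$, so that the first bound is at most $\alpha$. By the second fact, Cauchy--Schwarz and \eqref{eq:azuma}, with probability at least $1-\eta/8$,
\begin{equation}\label{eq:width}
\sum_{t\le T}\E(w_t\mid\cG_{t-1})\le\sum_{t\le T}w_t+C\sqrt{T\ell}\le C\sqrt{T\ell}.
\end{equation}
Work on these events and on \eqref{eq:uniform}. Together they have probability at least $1-3\eta/4$.

\medskip\noindent\textbf{Step 1: optimism.}
Let $t>2T_o$ and $n=n(t)$, and let $b$ be the selected vertex. We have $\beta_k^*\in\mathcal C_{n,k}$ and $\|b_k-\beta_k^*\|_{V_{n,k}}\le C\alpha$, so $\|b_k\|_1\le C\alpha$. The function $F_n$ is a maximum of linear functions, so its maximum over a polytope is attained at a vertex. Thus $F_n(\beta^*)\le F_n(b)$.

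The functions $(1+x_j)/2$ belong to $\cF$, so \eqref{eq:uniform} also gives $|(P_n-P)\Delta_v|\le2\|v\|_1\varepsilon_n$ for all $v$. For any $p\in\cP$, therefore,
\[
R(p)\le R(p^{\theta^*})\le F_n(\beta^*)+C\alpha\varepsilon_n\le F_n(b)+C\alpha\varepsilon_n
\le P(\Delta_{b_2}+\Delta_{b_1-b_2}\widehat p_t)+2C\alpha\varepsilon_n .
\]

\noindent\textbf{Step 2: summation.}
The eigenvalues of $V_{n,k}^{-1}V_{t-1,k}$ are at least $1$, and by the update rule their product is below $2$. Hence $V_{t-1,k}\preceq2V_{n,k}$, and
\[
P(\Delta_{b_2}+\Delta_{b_1-b_2}\widehat p_t)-R(\widehat p_t)
=\E\{\tX_t^\top(b_{A_t}-\beta^*_{A_t})\mid\cG_{t-1}\}\le C\alpha\,\E(w_t\mid\cG_{t-1}).
\]
The regret bound follows from \eqref{eq:sum}, \eqref{eq:width} and $\alpha\le C\sqrt\ell$.

\medskip\noindent\textbf{Step 3: the fallback when $d=1$.}
Let $Z$ be a sum of independent positive semidefinite $2\times2$ matrices of norm at most $2$, with $\E Z\succeq aI$. The matrix Chernoff bound \citep[Theorem 5.1.1]{tropp} gives $Z\succeq(a/2)I$ with probability at least $1-2e^{-a/16}$. Apply it to the exploration rounds of each arm, with $a=\kappa_XT_o\ge C_*\alpha^2$. For large $C_*$, the total failure probability is at most $\eta/4$. Otherwise every selected vertex satisfies $\|b_1-b_2-\theta^*\|_1\le C\alpha/\sqrt a\le\kappa/3$, and the fallback is never used. \qed

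\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $K=1$ if $d\le3$ and $K=\lfloor T^{1/(d-1)}\rfloor$ if $d\ge4$. Put
\[
N=K^{d-1}\le T,\qquad \zeta=\frac{L\wedge(1-L)}{2\pi},\qquad a=\frac{\zeta}{2^dd}\sqrt{\frac NT}\le\frac18,\qquad v=\frac1{12KN}.
\]
Write $x=(x_1,u)$ and $\Delta=x_1-1/2$. Integrals are with respect to Lebesgue measure on $\cX$.

\medskip\noindent\textbf{Step 1: construction.}
Divide $[0,1]^{d-1}$ into $N$ cubes of side $1/K$. Let $\varphi_j(u)$ equal $\prod_i\sin(2\pi Ku_i)$ on the $j$th cube and $0$ elsewhere; for $d=1$ this means $\varphi_1\equiv1$. For $\omega\in\{\pm1\}^N$, the function $\psi_\omega=\sum_j\omega_j\varphi_j$ is bounded by $1$. It is $2\pi K$-Lipschitz in $\ell_1$, because each $\varphi_j$ vanishes on the faces of its cube. With $p_0=1/2+L\Delta$, define
\[
g_\omega=1+a\Delta\psi_\omega,\qquad p_\omega=p_0+(\zeta/K)\psi_\omega .
\]
Then $g_\omega$ is a density with values in $[15/16,17/16]$, and $p_\omega$ is fair.

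\medskip\noindent\textbf{Step 2: regret in one round.}
For $p\in\cP$, reflection in $x_1=1/2$ gives
\[
\int\Delta p=\frac12\int\Delta\,\{p(x_1,u)-p(1-x_1,u)\}\le L\int\Delta^2=\int\Delta p_\omega .
\]
Let $S_j(p)=\int\Delta^2\varphi_j(p-p_0)$. Direct integration gives $\omega_jS_j(p_\omega)=2^{1-d}\zeta v$. Under $g_\omega$, therefore,
\begin{equation}\label{eq:oneround}
R(p_\omega)-R(p)\ge a\sum_{j=1}^N\{2^{1-d}\zeta v-\omega_jS_j(p)\}.
\end{equation}
Moreover $|S_j(p)|\le dv$. For $K=1$ this follows from $|p-p_0|\le1$. For $K>1$, the function $\varphi_j$ has mean zero, and $(p-p_0)(x_1,\cdot)$ varies by at most $d/K$ on its cube.

\medskip\noindent\textbf{Step 3: averaging over signs.}
Let $\omega$ and $\omega'$ differ only in coordinate $j$. Their densities differ by at most $a$, on a set of volume $1/N$. By Pinsker's inequality and $\mathrm{KL}\le\chi^2$, the total variation distance between the two laws of $(X_1,\dots,X_T)$ is at most
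\[
\Big\{\frac T2\int\frac{(g_\omega-g_{\omega'})^2}{g_{\omega'}}\Big\}^{1/2}\le a\sqrt{\frac TN}=\frac\zeta{2^dd}.
\]
The policy $\widehat p_t$ is a fixed function of the contexts and of independent randomness whose law does not depend on $\omega$. The average of $\omega_j\E_\omega S_j(\widehat p_t)$ over the pair $\{\omega,\omega'\}$ is thus at most $dv\cdot\zeta/(2^dd)=2^{-d}\zeta v$. Averaging \eqref{eq:oneround} over $\omega$ and summing over $t$ gives
\[
2^{-N}\sum_\omega\E_\omega\Reg\ge TaN\,2^{-d}\zeta v=\frac{\zeta^2}{12d\,4^d}\sqrt T\,K^{(d-3)/2}.
\]
For $d\le3$ this is a constant multiple of $\sqrt T$. For $d\ge4$ we have $K\ge T^{1/(d-1)}/2$, so it is at least $c_{d,L}T^{(d-2)/(d-1)}$. Some $\omega$ attains at least the average. \qed

\end{document}
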